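\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\title{The exponent of the clique number of xor-powers of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_\ell(n,k)$ be the largest number of $\ell$-tuples of $k$-subsets of $\{1,\ldots,n\}$ such that any two of the tuples are disjoint in an odd number of coordinates. This is the clique number of the $\ell$-th xor-power of the Kneser graph. F\"uredi, Imolay and Schweitzer placed its order of magnitude between $n^{\lfloor\log_2(\ell+1)\rfloor}$ and $n^{\lfloor(\ell+1)/2\rfloor}$, and conjectured that the smaller exponent is correct. We disprove this conjecture. For $\ell\le 6$ we determine the order of $f_\ell(n,k)$ for every fixed $k$. In particular, it is cubic in the first open cases, $\ell\in\{5,6\}$ and $k\ge3$. For $k$ large with respect to $\ell$, we show that the conjecture fails for every $\ell\ge5$ with at most six exceptions, and that the exponent is at least $1.22\log_2(\ell+1)-7$.
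\end{abstract}

\section{Introduction}

Many problems in extremal set theory ask for the largest family in which every pairwise intersection has a prescribed form. Write $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}{k}$ be the collection of its $k$-subsets. The Kneser graph $KG(n,k)$ has vertex set $\binom{[n]}k$, two sets being adjacent when they are disjoint. Its independence number is given by the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, and its clique number is $\lfloor n/k\rfloor$. For more complicated intersection conditions, even the order of magnitude of the largest family can be hard to find. Upper bounds usually come from sunflower kernels, as in the work of Deza, Erd\H{o}s and Frankl \cite{DEF} and F\"uredi \cite{Furedi83}, and lower bounds from algebraic constructions, as in the work of Frankl \cite{Frankl83,Frankl86}.

One such condition comes from graph products. In the \emph{xor-product} of graphs $G_1,\ldots,G_\ell$, the vertex set is $V(G_1)\times\cdots\times V(G_\ell)$, and two vertices are adjacent if they are adjacent in an odd number of coordinates. Thomason \cite{Thomason} used this product in the study of Ramsey multiplicities, and Alon and Lubetzky \cite{AL} related its cliques and independent sets to coding theory. When all factors are the same Kneser graph, the cliques are the following families.

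\begin{defn}
A family $\F\subseteq\binom{[n]}{k}^{\ell}$ is \emph{semi-intersecting} if
\[
   |\{i\in[\ell]:A_i\cap B_i=\emptyset\}|\quad\text{is odd}
\]
for any two distinct members $(A_1,\ldots,A_\ell)$ and $(B_1,\ldots,B_\ell)$ of $\F$. The maximum size of such a family is denoted by $f_\ell(n,k)$.
\end{defn}

Throughout the paper $\ell$ and $k$ are fixed positive integers and $n$ tends to infinity. Implied constants may depend on $\ell$ and $k$.

Alon and Lubetzky \cite{AL} proved that $f_\ell(n,1)\le \ell n+1$. Imolay, Kocsis and Schweitzer \cite{IKS} showed that $f_2(n,k)=n/k+O(1)$. F\"uredi, Imolay and Schweitzer \cite{FIS} sharpened both results, and obtained the following bounds for higher powers.

\begin{theorem}[\cite{FIS}]\label{thm:FIS}
We have $f_\ell(n,k)=O\bigl(n^{\lfloor(\ell+1)/2\rfloor}\bigr)$. If $k$ is large enough with respect to $\ell$, then $f_\ell(n,k)=\Omega\bigl(n^{\lfloor\log_2(\ell+1)\rfloor}\bigr)$.
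\end{theorem}

The two exponents agree precisely when $\ell\le4$. The same authors conjectured that the second one is always the right one.

\begin{conj}[\cite{FIS}]\label{conj}
If $k$ is large enough with respect to $\ell$, then
\[
   f_\ell(n,k)=\Theta\bigl(n^{\lfloor\log_2(\ell+1)\rfloor}\bigr).
\]
\end{conj}

We show that Conjecture~\ref{conj} is false. Our first theorem gives the order of magnitude for all $\ell\le6$ and all $k$.

\begin{theorem}\label{thm:small}
Let $1\le\ell\le6$ and $k\ge1$. Then
\[
   f_\ell(n,k)=\Theta\bigl(n^{\min\{k,\lfloor(\ell+1)/2\rfloor\}}\bigr).
\]
Moreover, $f_6(n,k)\ge f_5(n,k)\ge\lfloor n/k\rfloor^3$ for all $n\ge k\ge3$.
\end{theorem}

For $\ell\in\{5,6\}$ the conjecture predicts quadratic growth. By Theorem~\ref{thm:small}, it is instead the upper bound of Theorem~\ref{thm:FIS} that is tight for every $k\ge3$.

Our second theorem shows that the failure is not limited to small powers.

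\begin{theorem}\label{thm:general}
For every $\ell$ there is $k_0(\ell)$ such that the following hold for all $k\ge k_0(\ell)$.
\begin{enumerate}
\item If $\ell\ge5$ and $\ell\notin\{7,8,15,16,17,18\}$, then
\[
   f_\ell(n,k)=\Omega\bigl(n^{\lfloor\log_2(\ell+1)\rfloor+1}\bigr).
\]
\item For every $\ell$,
\[
   f_\ell(n,k)=\Omega\bigl(n^{7\lfloor\log_{52}(\ell+1)\rfloor}\bigr).
\]
\end{enumerate}
\end{theorem}

The last exponent is greater than $1.22\log_2(\ell+1)-7$. So the conjectured exponent is not even asymptotically correct as $\ell$ grows. We do not determine the exact exponent for $\ell\ge7$ and large $k$, and we do not know whether it is $O(\log\ell)$.

The proofs have two steps. First, we reduce the lower bounds to a finite problem. It asks for an odd number of non-empty point sets in a projective space such that every proper subspace meets an even number of them. Second, we solve this problem with five sets in the plane and with nine sets in three-dimensional space, and combine the two solutions by gluing. The five sets use only six points, which correspond to the edges of $K_4$.

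\section{Preliminary results}

We start with two known upper bounds, whose short proofs we include for completeness. The first one is the rank argument that gives the bound of \cite{AL} when $k=1$.

\begin{lemma}\label{lem:rank}
We have $f_\ell(n,k)\le\ell\binom nk+1$.
\end{lemma}

\begin{proof}
Let $\F$ be semi-intersecting. For $i\in[\ell]$, let $D_i$ be the matrix over $\mathbb F_2$, with rows and columns indexed by $\F$, whose $(A,B)$ entry is $1$ exactly when $A_i\cap B_i=\emptyset$. It has at most $\binom nk$ distinct rows. The sum $D_1+\cdots+D_\ell$ is the all-one matrix minus the identity, and so has rank at least $|\F|-1$. Hence $|\F|-1\le\ell\binom nk$.
\end{proof}

For the second one we use the following part of F\"uredi's theorem on sunflower kernels.

\begin{theorem}[F\"uredi \cite{Furedi83}]\label{thm:furedi}
For every $K\ge1$ there is $c_K>0$ with the following property. Every finite family $\mathcal G$ of $K$-sets has a subfamily $\mathcal G^*$ with $|\mathcal G^*|\ge c_K|\mathcal G|$ such that, for each $G\in\mathcal G^*$, the family
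\[
   \mathcal I(G)=\{G\cap G':G'\in\mathcal G^*,\ G'\ne G\}
\]
is closed under intersection.
\end{theorem}

\begin{lemma}[\cite{FIS}]\label{lem:upper}
We have $f_\ell(n,k)=O\bigl(n^{\lfloor(\ell+1)/2\rfloor}\bigr)$.
\end{lemma}

\begin{proof}
Regard a semi-intersecting family as a family $\mathcal G$ of $\ell k$-subsets of the union of $\ell$ disjoint copies of $[n]$, which we call blocks. Take $\mathcal G^*$ as in Theorem~\ref{thm:furedi} and fix $G\in\mathcal G^*$. Every member of $\mathcal I(G)$ misses an odd number of blocks.

Start with $S=\emptyset$. As long as some member of $\mathcal I(G)$ contains $S$, let $I$ be the smallest such member, and add to $S$ an element of $G$ from a block that $I$ misses. The successive sets $I$ are nested, and the numbers of blocks that they miss form a strictly decreasing sequence of odd integers in $[\ell]$. So the process stops with $|S|\le\lfloor(\ell+1)/2\rfloor$, and then $G$ is the only member of $\mathcal G^*$ containing $S$. There are $O(n^{\lfloor(\ell+1)/2\rfloor})$ possible sets $S$, which proves the lemma.
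\end{proof}

We now describe the finite objects behind the lower bounds. Let $V$ be a finite-dimensional vector space over $\mathbb F_q$. Its subspaces of dimension $1$, $2$ and $3$ are called \emph{points}, \emph{lines} and \emph{planes}, and a non-zero vector also stands for the point that it spans. A subspace \emph{meets} a set $P$ of points if it contains a point of $P$, and otherwise it \emph{avoids} $P$.

\begin{defn}\label{def:system}
A \emph{parity system} in $V$ is a list $\cP=(P_0,P_1,\ldots,P_{L-1})$ of sets of points of $V$ such that
\begin{enumerate}[(i)]
\item $P_0=\emptyset$, and all other members are non-empty;
\item every subspace $W\ne V$, including $W=\{0\}$, avoids $P_i$ for an even number of indices $i$.
\end{enumerate}
We call $\dim V\ge1$ the \emph{rank} of $\cP$, and $L$ its \emph{length}.
\end{defn}

Condition (ii) holds if and only if $L$ is even and every proper subspace meets an even number of members. The next lemma turns a parity system into a large semi-intersecting family. Taking graphs of linear maps is a standard way to produce prescribed intersections; see \cite{Frankl83,Frankl86}.

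\begin{lemma}\label{lem:realize}
Suppose that there is a parity system over $\mathbb F_q$ of rank $r$ and length $L\le\ell+1$, all of whose members have at most $k$ points. Then, for all $n\ge k$,
\[
   f_\ell(n,k)\ge\left(\frac{n}{qk}\right)^r.
\]
\end{lemma}

\begin{proof}
Let $(P_0,\ldots,P_{L-1})$ be such a system in $V$. Let $m\ge0$ be the largest integer with $kq^m\le n$, and identify $[k]\times\mathbb F_q^m$ with a subset of $[n]$. For $1\le i\le L-1$, choose vectors $v_{i1},\ldots,v_{ik}$, with repetitions if necessary, which represent exactly the points of $P_i$. For a linear map $\varphi\colon V\to\mathbb F_q^m$, define the $k$-sets
\[
   A_i(\varphi)=\{(j,\varphi(v_{ij})):j\in[k]\}\qquad(1\le i\le L-1).
\]
For $L\le i\le\ell$, let $A_i(\varphi)$ be a fixed $k$-set that does not depend on $\varphi$.

Let $\varphi\ne\psi$, and put $W=\ker(\varphi-\psi)\ne V$. Then $A_i(\varphi)\cap A_i(\psi)=\emptyset$ if and only if $i\le L-1$ and $W$ avoids $P_i$. Since $W$ avoids an even number of members, and $P_0$ is one of them, this happens for an odd number of $i\in[\ell]$. In particular the two tuples are distinct. We obtain a semi-intersecting family of size $q^{mr}\ge(n/(qk))^r$.
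\end{proof}

\section{The exact order: Proof of Theorem~\ref{thm:small}}

For elements $x,y,z$ of an abelian group, consider the five lists
\begin{equation}\label{eq:lists}
\begin{gathered}
   T_1=(x,\ x-y),\qquad T_2=(y,\ y-z),\qquad T_3=(z,\ z-x),\\
   T_4=(x,\ y,\ z),\qquad T_5=(x-y,\ y-z,\ z-x).
\end{gathered}
\end{equation}
Their entries are the differences along the six edges of a copy of $K_4$ with vertex labels $0,x,y,z$.

\begin{lemma}\label{lem:five}
If $(x,y,z)\ne(0,0,0)$, then an odd number of the lists $T_1,\ldots,T_5$ have no zero entry.
\end{lemma}

\begin{proof}
A cyclic shift of $(x,y,z)$ permutes $T_1,T_2,T_3$ and reorders the entries of $T_4$ and of $T_5$. Up to such a shift, every non-zero triple has one of the six forms below, where different letters among $u,v,w$ denote different non-zero elements.
\[
\begin{array}{c|l|c}
(x,y,z)&\text{lists with no zero entry}&\text{number}\\ \hline
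(u,0,0)&T_1&1\\
(u,u,0)&T_2&1\\
(u,v,0)&T_1,\ T_2,\ T_5&3\\
(u,u,u)&T_4&1\\
(u,u,v)&T_2,\ T_3,\ T_4&3\\
(u,v,w)&T_1,\ T_2,\ T_3,\ T_4,\ T_5&5
\end{array}
\]
The number is odd in each case.
\end{proof}

\begin{prop}\label{prop:small}
For $r\in\{1,2,3\}$ and every prime power $q$, there is a parity system over $\mathbb F_q$ of rank $r$ and length $2r$ whose members have at most $r$ points. For $r=3$, it can be chosen so that some point lies in exactly two members.
\end{prop}

\begin{proof}
Let $e_1,\ldots,e_r$ be a basis of $V$. For $r=1$ take $(\emptyset,\{e_1\})$. For $r=2$ take $(\emptyset,\{e_1\},\{e_2\},\{e_1,e_2\})$. Here a proper subspace contains at most one of $e_1,e_2$, and so it avoids four or two members.

For $r=3$, let $P_0=\emptyset$, and for $i\in[5]$ let $P_i$ be the set of entries of $T_i$ at $(x,y,z)=(e_1,e_2,e_3)$. If $W\ne V$, then the images of $e_1,e_2,e_3$ in $V/W$ are not all zero. Lemma~\ref{lem:five}, applied in the group $V/W$, shows that $W$ avoids an odd number of $P_1,\ldots,P_5$. It also avoids $P_0$, so we have a parity system. The point $e_1$ lies in $P_1$ and $P_4$ only.
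\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $r=\min\{k,\lfloor(\ell+1)/2\rfloor\}$. Lemmas~\ref{lem:rank} and~\ref{lem:upper} give $f_\ell(n,k)=O(n^r)$. Since $r\le3$, $r\le k$ and $2r\le\ell+1$, Proposition~\ref{prop:small} and Lemma~\ref{lem:realize} give $f_\ell(n,k)=\Omega(n^r)$.

For the explicit bound, let $k\ge3$ and $m=\lfloor n/k\rfloor$, and identify $[k]\times\mathbb Z_m$ with a subset of $[n]$. Extend each list in \eqref{eq:lists} to length $k$ by repeating its last entry. For $a\in\mathbb Z_m^3$, let $T_{ij}(a)$ be the $j$-th entry of $T_i$ at $(x,y,z)=a$, and put
\[
   A_i(a)=\{(j,T_{ij}(a)):j\in[k]\}\qquad(i\in[5]).
\]
The entries are additive in $a$, so $A_i(a)\cap A_i(a')=\emptyset$ if and only if $T_i$ has no zero entry at $a-a'$. By Lemma~\ref{lem:five}, the $m^3$ tuples $(A_1(a),\ldots,A_5(a))$ are distinct and form a semi-intersecting family. Finally, appending a fixed $k$-set to every tuple shows that $f_6(n,k)\ge f_5(n,k)$.
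\end{proof}

\section{The higher powers: Proof of Theorem~\ref{thm:general}}

\subsection{A parity system of rank four}

For subspaces $U'\subset U$, write $U\setminus U'$ for the set of points that lie in $U$ and not in $U'$.

\begin{fact}\label{fact:flag}
Let $\{0\}=U_0\subset U_1\subset\cdots\subset U_r=V$ with $\dim U_i=i$. Then every subspace $W$ meets exactly $\dim W$ of the sets $U_i\setminus U_{i-1}$, $i\in[r]$.
\end{fact}

\begin{proof}
The difference $\dim(W\cap U_i)-\dim(W\cap U_{i-1})$ is $1$ if $W$ meets $U_i\setminus U_{i-1}$, and is $0$ otherwise. Sum over $i$.
\end{proof}

\begin{prop}\label{prop:four}
Over $\mathbb F_{101}$ there is a parity system of rank $4$ and length $10$ in which some point lies in exactly four members.
\end{prop}

\begin{proof}
Let $q=101$, and let $V$ have basis $e_1,\ldots,e_4$. It is enough to find nine non-empty sets of points such that every proper subspace meets an even number of them, and some point lies in exactly four. We first give seven sets for which only the lines through one point have the wrong parity. We then correct these lines with two more sets.

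Put $U_i=\langle e_1,\ldots,e_i\rangle$ and $U'_i=\langle e_{5-i},\ldots,e_4\rangle$. Let $b$ be the point $U'_1=\langle e_4\rangle$, and let $\lambda$ be the line $U_3\cap U_3'=\langle e_2,e_3\rangle$. Define
\[
   X_i=U_i\setminus U_{i-1}\quad(1\le i\le4),
   \qquad
   Y_i=(U'_i\setminus U'_{i-1})\cup\{b\}\quad(2\le i\le4).
\]
By Fact~\ref{fact:flag}, the number of these seven sets that a subspace $W$ meets is
\begin{equation}\label{eq:seven}
   \begin{cases}
      2\dim W&\text{if $W$ does not contain $b$},\\
      \dim W+3&\text{if $W$ contains $b$}.
   \end{cases}
\end{equation}
Among the proper subspaces, this is odd only for the lines through $b$.

Let $Z$ be the set of points that differ from $b$ and do not lie on $\lambda$. We will mark some points of $Z$ and color each line through $b$ red or blue. A marked point receives the color of the line that joins it to $b$.

\begin{claim}\label{claim:mark}
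The marks and colors can be chosen so that
\begin{enumerate}[(a)]
\item every line contains at least two unmarked points;
\item every line through $b$ contains a marked point;
\item every line that differs from $\lambda$ and does not pass through $b$ contains marked points of both colors.
\end{enumerate}
\end{claim}

\begin{proof}
Mark each point of $Z$ with probability $1/2$, and color each line through $b$ uniformly at random, all choices being independent. A line has $q+1$ points. If it violates (a), then some $q$ of them are marked, which has probability at most $(q+1)2^{-q}$. A line through $b$ has at least $q-1$ points in $Z$, so it violates (b) with probability at most $2^{-(q-1)}$.

A line as in (c) has at least $q$ points in $Z$, and they lie on distinct lines through $b$. For a given color, these points are therefore marked with that color independently, each with probability $1/4$. So the line violates (c) with probability at most $2(3/4)^q$.

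For $q=101$ the three bounds sum to less than $10^{-12}$, while the number of lines is $(q^2+1)(q^2+q+1)<2\cdot10^8$. The claim follows from the union bound.
\end{proof}

Fix such a choice, and let $R$ and $B$ be the sets of red and of blue marked points. A marked point is not on $\lambda=U_3\cap U'_3$, so it lies in $X_4$ or in $Y_4$. Delete each marked point from exactly one of these two sets, and call the resulting sets $X_4^*$ and $Y_4^*$. Our nine sets are
\[
   X_1,\ X_2,\ X_3,\ X_4^*,\ Y_2,\ Y_3,\ Y_4^*,\ R,\ B.
\]

A line that meets $X_4$ has only one point in $U_3$, so by (a) it meets $X_4^*$. A line that meets $Y_4$ either contains $b\in Y_4^*$ or has only one point in $U'_3$, so by (a) it meets $Y_4^*$. Hence a subspace of dimension at least two meets $X_4^*$ if and only if it meets $X_4$, and meets $Y_4^*$ if and only if it meets $Y_4$. Together with (c), this also shows that all nine sets are non-empty.

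We now use \eqref{eq:seven} to count the sets that a proper subspace $W$ meets.
\begin{itemize}
\item The zero subspace meets none.
\item Every marked point has left one set and entered one set. So $b$ still lies in four sets, and every other point lies in two.
\item A line through $b$ meets exactly one of $R$ and $B$, by (b). It meets $5+1=6$ sets.
\item The line $\lambda$ meets neither $R$ nor $B$, so it meets $4$ sets. By (c), every other line not through $b$ meets $4+2=6$ sets.
\item A plane contains a line as in (c), so it meets both $R$ and $B$. Whether or not it contains $b$, it meets $6+2=8$ sets.
\end{itemize}
All these numbers are even. Adding the empty set gives the required system.
\end{proof}

\subsection{The gluing of parity systems}

We combine parity systems in two ways. The underlying operations on point sets are the direct sum and the parallel connection of matroid theory \cite{Brylawski}.

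\begin{lemma}\label{lem:glue}
Let $\cP$ and $\cP'$ be parity systems over the same field, of ranks $r,r'$ and lengths $L,L'$.
\begin{enumerate}[(i)]
\item There is a parity system of rank $r+r'$ and length $LL'$.
\item Suppose that some point lies in exactly $t$ members of $\cP$, and some point lies in exactly $t'$ members of $\cP'$. Then there is a parity system of rank $r+r'-1$ and length
\[
   (L-t)(L'-t')+tt'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP=(P_i)$ lie in $V$ and $\cP'=(P'_j)$ lie in $V'$. In both parts we embed $V$ and $V'$ in a space $V''=V+V'$, and the new list consists of unions $P_i\cup P_j'$. Its only empty member will be $P_0\cup P'_0$. A subspace $W$ of $V''$ avoids $P_i\cup P'_j$ if and only if $W\cap V$ avoids $P_i$ and $W\cap V'$ avoids $P'_j$. Fix $W\ne V''$. Then $W\cap V\ne V$ or $W\cap V'\ne V'$.

For (i), let $V\cap V'=\{0\}$ and take all the unions. The number of members that $W$ avoids is a product of two numbers, at least one of which is even.

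For (ii), identify the two given points, so that $V\cap V'$ is a single point $b$. Take the unions $P_i\cup P'_j$ for which $b$ lies in both of $P_i,P'_j$ or in neither. This list has the stated length. Among the members of $\cP$ that $W$ avoids, let $\alpha$ be the number that do not contain $b$, and let $\beta$ be the number that do. Define $\alpha'$ and $\beta'$ in the same way for $\cP'$. Then $W$ avoids exactly
\[
   \alpha\alpha'+\beta\beta'
\]
members of the new list.

If $W$ contains $b$, then $\beta=\beta'=0$, and at least one of $\alpha,\alpha'$ is even, as in (i). If $W$ does not contain $b$, then both $W\cap V\ne V$ and $W\cap V'\ne V'$. Hence $\alpha\equiv\beta$ and $\alpha'\equiv\beta'\pmod 2$. In both cases $\alpha\alpha'+\beta\beta'$ is even.
\end{proof}

Applying part (i) to $r$ copies of the system of rank $1$ gives rank $r$ and length $2^r$, which recovers the lower bound of Theorem~\ref{thm:FIS}. The systems of ranks $3$ and $4$ lead to shorter lists.

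\begin{proof}[Proof of Theorem~\ref{thm:general}]
We work over $\mathbb F_{101}$. Let $\cP_1$ and $\cP_3$ be the systems of ranks $1$ and $3$ from Proposition~\ref{prop:small}, and let $\cP_4$ be the system from Proposition~\ref{prop:four}. Their lengths are $2$, $6$ and $10$. In Lemma~\ref{lem:glue}(ii) we may take $t=2$ for $\cP_3$ and $t=4$ for $\cP_4$. This gives three further systems.
\[
\begin{array}{c|l|c|l}
\text{system}&\text{construction}&\text{rank}&\text{length}\\ \hline
\cP_5&\text{part (i) for $\cP_4$ and $\cP_1$}&5&10\cdot2=20\\
\cP_6&\text{part (ii) for $\cP_4$ and $\cP_3$}&6&6\cdot4+4\cdot2=32\\
\cP_7&\text{part (ii) for two copies of $\cP_4$}&7&6\cdot6+4\cdot4=52
\end{array}
\]

Every member of a system of rank $r$ has fewer than $101^r$ points. So, by Lemma~\ref{lem:realize}, a system of rank $r$ and length at most $\ell+1$ gives $f_\ell(n,k)=\Omega(n^r)$ for all $k\ge101^r$.

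For the first assertion, put $s=\lfloor\log_2(\ell+1)\rfloor$. We need a system of rank $s+1$ and length at most $\ell+1$. Use $\cP_3$ if $5\le\ell\le6$, use $\cP_4$ if $9\le\ell\le14$, and use $\cP_5$ if $19\le\ell\le30$. If $\ell\ge31$, then $s\ge5$, and we combine $\cP_6$ with $s-5$ copies of $\cP_1$ by Lemma~\ref{lem:glue}(i). The result has rank $s+1$ and length
\[
   32\cdot2^{s-5}=2^s\le\ell+1.
\]

For the second assertion, put $m=\lfloor\log_{52}(\ell+1)\rfloor$. The case $m=0$ is trivial. Otherwise, Lemma~\ref{lem:glue}(i) applied to $m$ copies of $\cP_7$ gives a system of rank $7m$ and length $52^m\le\ell+1$. This completes the proof.
\end{proof}

\end{document}
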